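\documentclass[a4paper,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem*{rem}{Remark}

\renewcommand{\labelenumi}{(\roman{enumi})}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\I}{\mathbf{1}}

\title{Moments of L\'evy-type processes via exit times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We give a short proof of K\"uhn's theorem on the existence and growth of submultiplicative moments of L\'evy-type processes. Restarting the process whenever it has moved by more than one unit bounds the moment by a geometric series. The argument uses only Dynkin's formula for test functions and the strong Markov property, and it controls the running supremum at the same time. We also give a short proof of K\"uhn's small-time estimate for fractional moments.
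\end{abstract}

\section{Introduction} \label{s-intro}

Let $f \geq 0$ be locally bounded and submultiplicative. One expects a jump process to have a finite moment $\E f(X_t)$ as soon as $f$ is integrable against the intensity of its large jumps. This has been proved in the following ways.
\begin{enumerate}
\item A L\'evy process is split into two independent parts, a compound Poisson process and a process with bounded jumps, cf.\ \cite[Theorem 25.3]{sato}.
\item For L\'evy-type processes the result is the main theorem of K\"uhn's paper \cite[Theorem 4.1]{kuehn}. The process is represented by a stochastic differential equation on an extended probability space, using a theorem of \c{C}inlar and Jacod \cite{cinlar}. It\^o's formula is then applied to a function of the small-jump and the large-jump part, followed by localization and Gronwall's lemma.
\item The simplest proof we know of is due to Berger, K\"uhn and Schilling \cite{bks}. They mollify $f$, estimate the generator on the mollified function, extend Dynkin's formula to an inequality for unbounded functions, and apply Gronwall's lemma. The proof is written for L\'evy processes and carries over to L\'evy-type processes with bounded coefficients \cite[Remark 5]{bks}. A variant in the same paper, which goes back to Hulanicki \cite{hul}, treats bounded weights first; it also rests on convolution and Gronwall's lemma.
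\end{enumerate}
In (ii) and (iii) most of the work goes into building a smooth unbounded substitute for $f$ and justifying calculus with it. We show that no such function is needed. Until the process has moved by more than one unit, $f(X_t)$ grows at most by a constant factor. It is therefore enough to estimate a single exit from a unit ball. A short exit is controlled by one fixed test function, and a long exit requires a large jump. The weight $f$ is never smoothed or differentiated, and we need neither stochastic integrals nor Gronwall's lemma.

The ingredients are classical. Successive exit times and their Laplace transforms appear in the textbook proof that a L\'evy process with bounded jumps has moments of all orders \cite[Theorem I.34]{protter}. Estimating exit times by a test function in Dynkin's formula is the method behind Schilling's maximal inequality, cf.\ \cite{rs98} and \cite[Theorem 5.1]{ltp}. Our bound for long exits is a form of the Ikeda--Watanabe formula \cite{iw}. We derive what we need of these below. Our contribution is the observation that, once the weight $f$ is placed inside the Laplace transform, the bounded-jump argument proves the whole theorem.

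Section~\ref{s-def} fixes the setting, and Section~\ref{s-exi} contains the proof of the main theorem. Section~\ref{s-frac}, which is independent of Section~\ref{s-exi}, treats a second principal result of \cite{kuehn}, the estimate of fractional moments in terms of the symbol.

\section{Definitions and notation} \label{s-def}

We write $B[x,r]$ for the closed ball with centre $x$ and radius $r$. A measurable function $g \geq 0$ on $\R^d$ is \emph{submultiplicative} if $g(x+y) \leq c\, g(x) g(y)$ for some $c>0$ and all $x,y$. Functions $f,g \geq 0$ are \emph{comparable} if each is bounded by a constant multiple of the other.

A \emph{L\'evy-type process} $(X_t)_{t \geq 0}$ is a Feller process in $\R^d$ whose generator $A$ has $C_c^\infty(\R^d)$ in its domain. We take the c\`adl\`ag version with the usual augmented filtration; it is a strong Markov process.\footnote{As in \cite{kuehn}, the paths stay in $\R^d$. To admit a finite lifetime, place the cemetery at infinite distance, let $f$ and all test functions vanish there, and read the pathwise bounds up to the lifetime.} As in \cite{kuehn} there is no killing term, so that for $u \in C_c^\infty(\R^d)$
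\begin{align}
Au(z) &= b(z) \cdot \nabla u(z) + \frac12 \tr \big(Q(z) \nabla^2 u(z)\big) \notag \\
&\quad + \int_{y \neq 0} \big( u(z+y)-u(z)-\nabla u(z) \cdot y \, \I_{\{|y| \leq 1\}} \big) \, N(z,dy), \label{gen}
\end{align}
cf.\ \cite[Theorem 2.21]{ltp}. We call $(b,Q,N)$ the \emph{triplet}. Equivalently, $Au(z) = -\int e^{i z \cdot \xi} q(z,\xi) \hat u(\xi) \, d\xi$, where $\hat u(\xi) := (2\pi)^{-d} \int e^{-i y \cdot \xi} u(y)\,dy$ and the \emph{symbol} $q(z,\cdot)$ is the characteristic exponent with L\'evy triplet $(b(z),Q(z),N(z,\cdot))$.

For a closed set $K \subseteq \R^d$ put $\tau_K := \inf\{t>0;\, X_t \notin K\}$. By right-continuity, it makes no difference to allow $t=0$ in the infimum. Let
\begin{equation*}
M_1 := \sup_{z \in K} \Big( |b(z)|+|Q(z)|+\int_{y \neq 0} (|y|^2 \wedge 1) \, N(z,dy) \Big).
\end{equation*}
This quantity is finite for every compact $K$. It is finite for $K=\R^d$ if the process has \emph{bounded coefficients}, i.\,e.\ if $\sup_z |q(z,\xi)| \leq C(1+|\xi|^2)$; see \cite[Theorem 2.27]{ltp} and \cite[Lemma 6.2]{schnurr}. Taylor's formula in \eqref{gen} gives
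\begin{equation}
|Au(z)| \leq c_u M_1, \qquad z \in K, \ u \in C_c^\infty(\R^d), \label{taylor}
\end{equation}
where $c_u$ depends only on $d$ and $u$.

Finally, \emph{Dynkin's formula} \cite[Theorem 5.1]{dynkin} states that
\begin{equation}
\E^x \big( e^{-\lambda \sigma} u(X_\sigma) \big) = u(x) + \E^x \int_0^\sigma e^{-\lambda s} (Au-\lambda u)(X_s) \, ds, \qquad u \in C_c^\infty(\R^d), \label{dynkin}
\end{equation}
for all stopping times $\sigma$ and $\lambda>0$, and also for $\lambda=0$ if $\sigma$ is bounded. Throughout, a term carrying the factor $e^{-\lambda\sigma}$ is read as $0$ on $\{\sigma=\infty\}$.

\section{Existence of moments} \label{s-exi}

In \cite[Theorem 4.1]{kuehn} the weight is comparable to a submultiplicative $C^2$-function, and $K$ is either compact or, for bounded coefficients, equal to $\R^d$. Both cases are contained in the following statement. The conclusions of \cite{kuehn} follow by moving the suprema outside the expectations.

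\begin{thm} \label{main}
Let $(X_t)_{t \geq 0}$ be a L\'evy-type process with triplet $(b,Q,N)$, and let $K \subseteq \R^d$ be a closed set with $M_1<\infty$. Let $f:\R^d \to [0,\infty)$ be measurable and comparable to a locally bounded submultiplicative function. If
\begin{equation*}
M_2 := \sup_{z \in K} \int_{|y| \geq 1} f(y) \, N(z,dy) < \infty,
\end{equation*}
then for all $x \in \R^d$ and $t \geq 0$
\begin{align}
\E^x \Big( \sup_{s \leq t} f(X_{s \wedge \tau_K}-x) \Big) &\leq C e^{C(M_1+M_2)t}, \label{main-1} \\
\E^x \Big( \sup_{s \leq t} f(X_{s \wedge \tau_K}) \Big) &\leq C f(x)\, e^{C(M_1+M_2)t}. \label{main-2}
\end{align}
The constant $C$ depends only on $d$ and $f$.
\end{thm}

If $g$ is submultiplicative with constant $c$, then $cg$ is submultiplicative with constant $1$. Replacing $f$ by a comparable function only affects $C$, so we may assume that
\begin{equation}
f(y+z) \leq f(y) f(z) \quad \text{for all $y,z$}, \qquad S := \sup_{|y| \leq 2} f(y) < \infty. \label{sub}
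\end{equation}
Let $Y_t := X_{t \wedge \tau_K}$ be the stopped process and define
\begin{equation*}
T_0 := 0, \qquad T_{n+1} := \inf\{t \geq T_n;\, |Y_t-Y_{T_n}|>1\}, \qquad \inf \emptyset := \infty.
\end{equation*}
Since $Y$ is right-continuous and constant from time $\tau_K$ on,
\begin{equation}
|Y_{T_{n+1}}-Y_{T_n}| \geq 1 \quad \text{and} \quad T_{n+1} \leq \tau_K \qquad \text{on $\{T_{n+1}<\infty\}$}. \label{path}
\end{equation}
We first estimate a single step $T:=T_1$.

\begin{lem} \label{step}
There is a constant $C_0=C_0(d,f)$ such that
\begin{equation*}
\E^x \big( e^{-\lambda T} f(Y_T-x) \big) \leq \frac{C_0 (M_1+M_2)}{\lambda} \qquad \text{for all $x \in \R^d$, $\lambda>0$.}
\end{equation*}
\end{lem}

\begin{proof}
Shifting the process together with $K$ changes neither $M_1$ nor $M_2$, so let $x=0$. Put $\sigma := T \wedge \tau_K$. Then $X_s \in K \cap B[0,1]$ for $s<\sigma$, and by \eqref{path} we have $\sigma=T$ and $|Y_T| \geq 1$ on $\{T<\infty\}$. For $u \in C_c^\infty(\R^d)$ with $u \geq 0$ and $u(0)=0$, formula \eqref{dynkin} therefore gives
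\begin{equation}
\E^0 \big( e^{-\lambda T} u(Y_T) \big) \leq \E^0 \int_0^\sigma e^{-\lambda s} Au(X_s) \, ds. \label{one}
\end{equation}

\emph{Short exits.} Fix one such $u$, depending only on $d$, which equals $1$ on $\{1 \leq |y| \leq 2\}$. By \eqref{one} and \eqref{taylor},
\begin{equation}
\E^0 \big( e^{-\lambda T} f(Y_T) \I_{\{|Y_T| \leq 2\}} \big) \leq \frac{S c_u M_1}{\lambda}. \label{short}
\end{equation}

\emph{Long exits.} A test function $v \geq 0$ supported in $G:=\{|y|>2\}$ vanishes on $B[X_s,1]$ for $s<\sigma$. Only the large jumps remain in \eqref{gen}, and \eqref{one} becomes
\begin{equation*}
\E^0 \big( e^{-\lambda T} v(Y_T) \big) \leq \E^0 \int_0^\sigma e^{-\lambda s} \int_{|y|>1} v(X_s+y) \, N(X_s,dy) \, ds.
\end{equation*}
Each side is the integral of $v$ against a finite Borel measure on the open set $G$. By the regularity of such measures, the inequality extends to all Borel functions $v \geq 0$ vanishing off $G$. Take $v=f \I_G$. Since $v(X_s+y) \leq f(X_s) f(y) \leq S f(y)$, we get
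\begin{equation}
\E^0 \big( e^{-\lambda T} f(Y_T) \I_{\{|Y_T| > 2\}} \big) \leq \frac{S M_2}{\lambda}. \label{long}
\end{equation}
Now add \eqref{short} and \eqref{long}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\lambda > 2C_0(M_1+M_2)$ and $Z_n := e^{-\lambda T_n} f(Y_{T_n}-x)$. By \eqref{path}, on $\{T_n<\infty\}$ the path $Y_{T_n+\cdot}$ is the path $X_{T_n+\cdot}$ stopped on leaving $K$. Hence \eqref{sub}, the strong Markov property and Lemma~\ref{step} give
\begin{equation*}
\E^x Z_{n+1} \leq \E^x \Big( Z_n \, \E^z \big( e^{-\lambda T} f(Y_T-z) \big) \big|_{z=Y_{T_n}} \Big) \leq \frac12 \, \E^x Z_n.
\end{equation*}
As $Z_0=f(0) \leq S$, it follows that $\E^x Z_n \leq 2^{-n} S$.

The paths have left limits, so \eqref{path} forces $T_n \to \infty$. Thus each $s \geq 0$ lies in some interval $[T_n,T_{n+1})$. There $|Y_s-Y_{T_n}| \leq 1$, and so $e^{-\lambda s} f(Y_s-x) \leq S Z_n$ by \eqref{sub}. Consequently,
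\begin{equation*}
\E^x \Big( \sup_{s \leq t} f(Y_s-x) \Big) \leq S e^{\lambda t} \sum_{n=0}^\infty \E^x Z_n \leq 2S^2 e^{\lambda t}.
\end{equation*}
Letting $\lambda \downarrow 2C_0(M_1+M_2)$ proves \eqref{main-1}, and \eqref{main-2} follows from $f(Y_s) \leq f(x) f(Y_s-x)$.
\end{proof}

\begin{rem}
\begin{enumerate}
\item The weight need not be symmetric or bounded away from zero. For instance, $f(y)=e^{\zeta \cdot y}$ with $\zeta \in \R^d$ is allowed.
\item The constant in \cite{kuehn} is allowed to depend on $K$; ours does not. That smoothness of the weight is unnecessary was observed in \cite[Lemma 2]{bks}. For bounded coefficients, the integrability of the supremum is noted in \cite[Remark 5]{bks}. There it is deduced from the fixed-time result by an additional stopping argument, whereas here one argument gives both.
\end{enumerate}
\end{rem}

\section{Fractional moments} \label{s-frac}

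We now turn to the small-time behaviour of $X_t^* := \sup_{s \leq t} |X_s-x|$ when the symbol may grow in the space variable. In \cite[Theorem 5.3]{kuehn} this is derived from a maximal inequality by a second localization, Gronwall's lemma and Fatou's lemma. These three steps can be replaced by one absorption at a fixed time.

\begin{thm} \label{frac}
Let $(X_t)_{t \geq 0}$ be a L\'evy-type process with symbol $q$. Let $x \in \R^d$, $\alpha,\beta \in (0,2]$ and $\gamma \in (0,\beta)$, and set $h(\rho):=\rho^\beta$ for $\rho \leq 1$ and $h(\rho):=\rho^\alpha$ for $\rho \geq 1$. Assume that for some $L>0$
\begin{equation}
|q(y,\xi)| \leq L (1+|y|^\gamma)\, h(|\xi|) \qquad \text{whenever $|y-x|\,|\xi| \leq 1$.} \label{growth}
\end{equation}
Then for each $\kappa \in (0,\beta)$ there is $C=C(d,x,\alpha,\beta,\gamma,\kappa,L)$ such that for all $t \in (0,1]$
\begin{equation*}
\E^x \big( (X_t^*)^\kappa \big) \leq
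\begin{cases} C t^{(\kappa/\alpha) \wedge 1}, & \kappa \neq \alpha, \\ C t (1+|\log t|), & \kappa=\alpha. \end{cases}
\end{equation*}
\end{thm}

\begin{proof}
We begin with Schilling's test function argument \cite{rs98}, \cite[Theorem 5.1]{ltp}. Fix $\chi \in C_c^\infty(\R^d)$ with $0 \leq \chi \leq 1=\chi(0)$ and support in $\{|y|<1\}$. For $r>0$ put $u:=\chi((\cdot-x)/r)$ and $\sigma := t \wedge \tau_{B[x,r]}$. Since $u(X_\sigma)=0$ on $\{X_t^*>r\}$, formula \eqref{dynkin} with $\lambda=0$ gives
\begin{equation*}
\Pp^x(X_t^*>r) \leq 1-\E^x u(X_\sigma) \leq \E^x \int_0^\sigma |Au(X_s)| \, ds.
\end{equation*}
As for every characteristic exponent, $\sqrt{|q(y,\cdot)|}$ is subadditive \cite[Chapter 2]{ltp}. Writing $\xi$ as a sum of at most $1+|\xi|$ vectors of length at most $1$, we obtain
\begin{equation*}
|Au(y)| \leq \int |q(y,\xi/r)| \, |\hat\chi(\xi)| \, d\xi \leq \sup_{|\eta| \leq 1/r} |q(y,\eta)| \int (1+|\xi|)^2 |\hat\chi(\xi)| \, d\xi.
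\end{equation*}
For $s<\sigma$ we have $|X_s-x| \leq X_1^* \wedge r$. Hence \eqref{growth} yields, with $C_1$ independent of $r>0$ and $t \leq 1$,
\begin{equation}
\Pp^x(X_t^*>r) \leq C_1 t \, h(1/r) \, m(r), \qquad m(r) := 1+\E^x \big( (X_1^* \wedge r)^\gamma \big). \label{tail}
\end{equation}

The function $m$ is finite and increasing. Choose $R \geq 1$ with $\gamma C_1 \int_R^\infty \rho^{\gamma-\beta-1} \, d\rho \leq \frac12$. For $r \geq R$, estimate \eqref{tail} with $t=1$ gives
\begin{equation*}
m(r) = 1+\gamma \int_0^r \rho^{\gamma-1} \, \Pp^x(X_1^*>\rho) \, d\rho \leq 1+R^\gamma+\frac12 m(r).
\end{equation*}
Thus $m \leq 2(1+R^\gamma)$, and \eqref{tail} becomes $\Pp^x(X_t^*>r) \leq C_2 t\, h(1/r)$. Using the trivial bound $1$ for $r \leq t^{1/\alpha}$, we find
\begin{equation*}
\E^x \big( (X_t^*)^\kappa \big) \leq t^{\kappa/\alpha} + \kappa C_2 t \Big( \int_{t^{1/\alpha}}^1 r^{\kappa-\alpha-1} \, dr + \int_1^\infty r^{\kappa-\beta-1} \, dr \Big).
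\end{equation*}
Evaluating the two integrals proves the claim.
\end{proof}

The bound stated in \cite[Theorem 5.3]{kuehn} is $C t^{\kappa/(\alpha \vee \gamma)}$ for $\kappa \leq \gamma$. Theorem~\ref{frac} implies it except when $\kappa=\alpha=\gamma$. In that case the logarithm, which also appears in \cite[Corollary 5.5]{kuehn}, cannot be omitted.

\begin{exa}
Let $(X_t)_{t \geq 0}$ be the one-dimensional L\'evy process with exponent $q(\xi)=\sqrt{1+\xi^2}-1$. Since $q(\xi) \leq |\xi| \wedge \xi^2$, condition \eqref{growth} holds with $\alpha=\gamma=1$ and $\beta=2$. On the other hand, $q(\xi) \geq \xi/3$ for $\xi \geq 1$, and $|y|=\frac{2}{\pi}\int_0^\infty (1-\cos \xi y)\,\xi^{-2}\,d\xi$. Hence, for $t \leq 1$,
\begin{equation*}
\E^0 |X_t| = \frac{2}{\pi} \int_0^\infty \frac{1-e^{-t q(\xi)}}{\xi^2} \, d\xi \geq \frac{2}{\pi} \int_1^{1/t} \frac{t}{6 \xi} \, d\xi = \frac{t \, |\log t|}{3\pi}.
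\end{equation*}
\end{exa}

\begin{thebibliography}{99}\frenchspacing
\bibitem{bks}
Berger, D., K\"uhn, F., Schilling, R.\,L.: L\'evy processes, generalized moments and uniform integrability. \emph{Probab.\ Math.\ Statist.} \textbf{42} (2022), 109--131. Numbering as in arXiv:2102.09004.
\bibitem{ltp}
B\"ottcher, B., Schilling, R.\,L., Wang, J.: \emph{L\'evy-Type Processes: Construction, Approximation and Sample Path Properties} (L\'evy Matters III). Lecture Notes in Mathematics \textbf{2099}, Springer, 2013.
\bibitem{cinlar}
\c{C}inlar, E., Jacod, J.: Representation of semimartingale Markov processes in terms of Wiener processes and Poisson random measures. In: \emph{Seminar on Stochastic Processes 1981}, 159--242. Birkh\"auser, Boston 1981.
\bibitem{dynkin}
Dynkin, E.\,B.: \emph{Markov Processes}, Vol.~I. Springer, Berlin 1965.
\bibitem{hul}
Hulanicki, A.: A class of convolution semi-groups of measures on a Lie group. In: \emph{Probability Theory on Vector Spaces II}, Lecture Notes in Mathematics \textbf{828}, 82--101. Springer, Berlin 1980.
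\bibitem{iw}
Ikeda, N., Watanabe, S.: On some relations between the harmonic measure and the L\'evy measure for a certain class of Markov processes. \emph{J.\ Math.\ Kyoto Univ.} \textbf{2} (1962), 79--95.
\bibitem{kuehn}
K\"uhn, F.: Existence and estimates of moments for L\'evy-type processes. \emph{Stoch.\ Proc.\ Appl.} \textbf{127} (2017), 1018--1041. Numbering as in arXiv:1507.07907.
\bibitem{protter}
Protter, P.: \emph{Stochastic Integration and Differential Equations}. Springer, Berlin 2004 (2nd edition).
\bibitem{sato}
Sato, K.: \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, Cambridge 1999.
\bibitem{rs98}
Schilling, R.\,L.: Growth and H\"older conditions for the sample paths of Feller processes. \emph{Probab.\ Theory Relat.\ Fields} \textbf{112} (1998), 565--611.
\bibitem{schnurr}
Schilling, R.\,L., Schnurr, A.: The symbol associated with the solution of a stochastic differential equation. \emph{Electron.\ J.\ Probab.} \textbf{15} (2010), 1369--1393.
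\end{thebibliography}

\end{document}
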